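# SUBVARIETIES THAT MISS A SEGRE STRATUM

Claude

*Autonomous unpublished manuscript*

Fix a smooth complex projective curve $C$ of genus $g\ge2$, with canonical bundle $K$ and Jacobian $J$. For a vector bundle $E$ of rank $n$ and degree $d$, and for $0<k<n$, put

$$(0,1)\qquad s_k(E)=kd-n\max\{\deg F \mid F\subset E,\ \operatorname{rk}F=k\}.$$

Let $M$ be the projective moduli space of semistable bundles of rank $n\ge 2$ with a fixed determinant $\Lambda$ of degree $d$. Its dimension is $(n^2-1)(g-1)$. Take $s\equiv d\pmod n$ with $0<s<(n-1)(g-1)$. Let $U_s\subset M$ be the closed set of classes of bundles with $s_1(E)\le s$, and put

$$(0,2)\qquad c=(n-1)(g-1)-s.$$

Lange's conjecture [L] predicts that $U_s$ contains stable bundles and has codimension $c$. Teixidor [T1] proved this on a generic curve. Russo and Teixidor [R-T] proved it on every curve, and for subbundles of every rank. Bundles with a line subsheaf of given degree form an irreducible family, so $U_s$ is the closure of its stable part.

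Here we strengthen the existence statement by finding points of $U_s$ inside a prescribed subvariety of $M$.

**(0,3) Theorem.** *Let $C$ be any curve as above and let $T\subset M$ be a closed irreducible subvariety.*

*(a) Assume $c\le g$ and $(g,c)\ne(2,2)$. If $\dim T>n(c-1)$, then $T$ meets $U_s$.*

*(b) If $c<g$, some $T$ of dimension $n(c-1)$ misses $U_s$.*

*(c) For every $s$, the variety $T$ meets $U_s$ as soon as*
$$\operatorname{codim}T\le (n-1)g+qs,\qquad q=\min\left(\left\lceil \frac{ng}{g+c-1}\right\rceil,\ g+1\right)\ge2 .$$

So for $c<g$ the largest subvarieties missing $U_s$ have dimension exactly $n(c-1)$, whatever the curve and its genus. In rank two this covers every stratum. The hypothesis $c\le g$ in (a) cannot be replaced by $c\le g+1$, see (4,2). We do not determine the optimal bound for $c\geq g$, and we do not treat subbundles of higher rank.

The proof starts in degree zero, where a closed family of small codimension always contains a direct sum of line bundles. We pass from $T$ to degree zero by elementary transformations. Each of them should raise the dimension by $n$, and we classify the ways in which this can fail. That gives (c), and (a) when $n\le g+1$. For larger rank, the degree zero result supplies a relation among the Chern classes of a family missing $U_s$, and this relation bounds its dimension.

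The case $c=1$ was known, because $M$ has Picard number one [D-N]. I know of no earlier bound of this kind for $c\ge2$ and $s>0$. Other extensions of Lange's conjecture concern flags [T2] and principal bundles [H-Z]. Elementary transformations were applied to these strata in [B-L] and [R-T], and the secant variety point of view is developed in [C-H]. The lines used in section 1 are the Hecke curves of [N-R]. The first relation in section 3 follows Mumford's construction ([A-B], section 9). Lemma (2,6) is a Lie algebra variant of the classification of groups generated by transvections [Mc].

After twisting we assume $d=s$. Write $h(V)=-\chi(V)$, and put
$$b=c-1,\qquad h=n(g-1)-s=g+b .$$
Call a bundle *$J$-free* if it has no line subsheaf of degree zero. A point of $M$ lies outside $U_s$ exactly when all its representatives are $J$-free. Every bundle of rank $r$ satisfies $s_1\le (r-1)g$ by [M-S]. Hence

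$$(0,4)\qquad h(V)\ge g\quad\text{for every non-zero $J$-free bundle }V.$$

## 1 The result in degree zero

Let $V$ be a bundle, $z$ a local parameter at $x\in C$, and $\beta\in\operatorname{End}V_x$. The principal part $\beta/z$ defines a class $\kappa(\beta)\in H^1(\operatorname{End}V)$. It is the class of the first order deformation $(1+\epsilon\beta/z)V$, and it pairs with $\phi\in H^0(\operatorname{End}V\otimes K)$ to give $\operatorname{tr}(\phi(x)\beta)$. By Serre duality, if a set of $\beta$'s spans the general fibres of a subbundle $\mathcal S\subset \operatorname{End}V$, their principal parts span $H^1(\mathcal S)$.

For a non-zero subbundle $F\subset V$, let $\mathcal S(V,F)$ be the bundle of traceless endomorphisms with image in $F$. Its fibre at $x$ is spanned by the $v\otimes\lambda$ with $v\in F_x$, $\lambda\in V_x^*$ and $\lambda(v)=0$.

Fix $1\le k\le n$, a line bundle $\delta\in J$, a bundle $Q$ of rank $n-k$, and a subsheaf $Q'\subset Q$ of rank $n-k$ and degree zero. Let $\mathcal Y$ be the stack of rank $n$ bundles $V$ with an isomorphism $\det V\cong\delta$ and a generically surjective map $\pi:V\to Q$.

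The dual $V^*$ is an extension of a coherent sheaf of rank $k$ and fixed determinant by $Q^*$. So $\mathcal Y$ is open in a vector bundle stack over the stack of such sheaves, and it is smooth and irreducible. If $\pi$ is onto with kernel $F$, the tangent space to $\mathcal Y$ is $H^1(\mathcal S(V,F))$.

**(1,1) Lemma.** *Let $Y\subset\mathcal Y$ be closed and irreducible of codimension $e\le(k-1)g$, with $\pi$ onto at its general point. Then $Y$ contains a bundle $Q'\oplus L_1\oplus\dots\oplus L_k$ with all $L_j\in J$.*

Proof. We may assume $e>0$, so that $k\ge2$. Choose distinct points $x_1,\dots,x_e$ and a bundle $V^+$ of determinant $\delta(\sum x_i)$ with a map to $Q$. In each $V^+_{x_i}$ choose a pencil of hyperplanes, all of them mapping onto $Q_{x_i}$. The corresponding subsheaves of $V^+$ give a map $(\mathbf P^1)^e\to\mathcal Y$, which we call a *cube*. Cubes form an irreducible family, so the class $[Y]\in H^{2e}(\mathcal Y,\mathbf Q)$ has the same degree on all of them.

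We claim that this degree is positive. The total space of the family of cubes is smooth over $\mathcal Y$. Indeed, to recover a cube from one of its members one chooses points $x_i$, lines in $\ker\pi_{x_i}$ and pencils through given hyperplanes, subject to open conditions. So the inverse image of $Y$ has pure codimension $e$, and a general cube meets $Y$ in a finite set.

At a general point $V$ of $Y$, choose classes $\kappa(v_i\otimes\lambda_i)$ at distinct points which form a basis of the normal space. We can take $v_i\in F_{x_i}$, $\lambda_i(v_i)=0$ and $\lambda_i|_{F_{x_i}}\neq0$. They are tangent to a cube, with $V^+$ generated by $V$ and the $v_i/z_i$. This cube meets $Y$ transversally at $V$. The general finite intersection is therefore non-empty, and the claim follows.

Now pull $[Y]$ back by $F\mapsto Q'\oplus F$ to the stack of rank $k$ bundles of determinant $\delta'=\delta\otimes(\det Q')^{-1}$. By [A-B], the rational cohomology of this stack is the free graded-commutative algebra on the Künneth components of $ch_2,\dots,ch_k$ of the universal bundle. Let $\omega\in H^2(C)$ be the class of a point. There is then a constant $\gamma$ such that $[Y]$ restricts to $\gamma y^e$ on every family with Chern character $k-y\omega$, where $y$ is a class of degree two on the base.

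A cube made inside the summand $F$ is such a family, with $y$ the sum of the hyperplane classes. Hence $\gamma\ne0$. The sum of the Poincaré bundles over
$$\{(L_1,\dots,L_k)\in J^k\mid L_1\otimes\dots\otimes L_k=\delta'\}$$
is another, with $y$ the sum of the theta classes. Here $y$ is ample and the base has dimension $(k-1)g\ge e$. So $[Y]$ is non-zero on this family, which must therefore meet $Y$. ∎

## 2 The reduction step

**(2,1) Proposition.** *Let $1\le q\le\min(n,g+1)$. Assume that $c\le g$ or that $q\le\lceil ng/h\rceil$. If $\operatorname{codim}T\le(n-1)g+qs$, then $T$ meets $U_s$.*

Under either assumption, $q=n$ implies $h<2g$, that is, $c\le g$.

Suppose throughout this section that $T$ misses $U_s$. Its inverse image in the stack of semistable bundles of determinant $\Lambda$ has a component of codimension at most $\operatorname{codim}T$. Twist this component by $J$, and let $Z_0$ be the closure of the result in the stack of all bundles of rank $n$ and degree $s$. Then $\operatorname{codim}Z_0\le(n-1)g+qs$.

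For $x\in C$ and $0\ne\lambda\in V_x^*$, write $V'=\ker(\lambda:V\to\mathbf C_x)$. Let $Z_l$ be the closure of the set of all $V'$ with $V\in Z_{l-1}$. It is irreducible and consists of bundles of degree $s-l$.

**(2,2) Claim.** *No bundle in $Z_s$ is a successive extension of line bundles of degree zero. In particular $\operatorname{codim}Z_s>(n-1)g$.*

Any $V\in Z_s$ is a limit of subsheaves of bundles $E\otimes L$, with $L\in J$ and $E$ semistable with class in $T$. By semistable reduction and semicontinuity, $V$ has a non-zero map to one such $E\otimes L$. As $E\otimes L$ is $J$-free, the first assertion follows. The second is (1,1) with $Q=0$.

**(2,3) Claim.** *Let $E\in Z_0$ be general and let $Q$ be a quotient bundle of rank less than $q$. Then $Q$ has a subsheaf $Q'$ of the same rank which is a successive extension of line bundles of degree zero.*

We first check that every such $Q$ has $h(Q)<g$. If $c\le g$, apply (0,4) to the kernel to get $h(Q)\le h-g<g$. Otherwise semistability gives $h(Q)\le h\operatorname{rk}Q/n<g$.

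Applying (0,4) to $Q$ and to its successive quotients, we filter $Q$ by line bundles of non-negative degree. To lower one of these degrees by one, split the filtration near a point and multiply the corresponding basis vector by a local parameter. Repeating this gives $Q'$.

For $V\in Z_l$ general, let $N_l(V)\subset H^0(\operatorname{End}V\otimes K)$ be the conormal space to $Z_l$.

**(2,4) Claim.** *For general $V\in Z_{l-1}$ and general $(x,\lambda)$,*
$$N_l(V')=\{\phi\in N_{l-1}(V)\mid\lambda\circ\phi(x)=0\}.$$

A pair of first order deformations of $V'$ and $V$ carries the inclusion $V'\subset V$ along exactly when both have the same image in $\operatorname{Ext}^1(V',V)$. By generic smoothness, the tangent space to $Z_l$ is the inverse image in $H^1(\operatorname{End}V')$ of the image of the tangent space to $Z_{l-1}$. Dually, $N_l(V')=N_{l-1}(V)\cap\operatorname{Hom}(V,V'\otimes K)$. This proves (2,4).

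Put $\rho_l=\dim Z_l-\dim Z_{l-1}$. By (2,4), the space
$$P_l(V,x,\lambda)=\{v\in V_x\mid \lambda(\phi(x)v)=0\ \text{ for all }\phi\in N_{l-1}(V)\}$$
has dimension $n-\rho_l$. At a second general pair $(x',\lambda')$ we have
$$P_l(V,x',\lambda')\subset P_{l+1}(V',x',\lambda').$$
So the $\rho_l$ do not increase, and (2,2) gives $\rho_s\le q-1$. Hence there is an index $i$ with
$$s+1\le i\le s+q,\qquad \rho_i=\rho_{i+1}=:\rho<q .$$
Note that $i-1-s\le g$. If $\rho=0$, then $N_{i-1}=0$ and $\operatorname{codim}Z_s\le(n-1)g$, against (2,2). So $\rho>0$.

For general $V\in Z_{i-1}$, let $\mathcal B(V)\subset\operatorname{End}V$ be the subbundle whose general fibre is spanned by the $v\otimes\lambda$ with $\lambda$ general and $v\in P_i(V,x,\lambda)$. Define $\mathcal B(V')$ in the same way from $P_{i+1}$. Since $\rho_i=\rho_{i+1}$, these two subbundles agree where $V=V'$.

Build a general member of $Z_i$ from $E\in Z_0$ by $i$ transformations at distinct points. Then $\mathcal B$, viewed inside $\operatorname{End}E$ at the generic point of $C$, does not depend on the last transformation. By symmetry it depends on none of them, so it is determined by $E$.

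**(2,5) Claim.** *For general $V\in Z_{i-1}$ and general $x$, the fibre $\mathcal B(V)_x$ is a Lie subalgebra of $\operatorname{End}V_x$.*

Take $\beta=v\otimes\lambda$ with $\lambda$ general and $v\in P_i(V,x,\lambda)$. The deformation $V_\epsilon=(1+\epsilon\beta/z)V$ is tangent to $Z_{i-1}$ and contains the constant family $V'$. So $\mathcal B(V_\epsilon)$ is a subbundle of $\operatorname{End}V_\epsilon$ which is constant away from $x$.

A local section $\sigma$ of $\mathcal B(V)$ therefore lifts to a section $\sigma+\epsilon\sigma'$ of $\mathcal B(V_\epsilon)$, with $\sigma'$ a rational section of $\mathcal B(V)$. This means that $\sigma'-[\beta,\sigma]/z$ is regular. Reducing modulo $\mathcal B(V)$ gives $[\beta,\sigma(x)]\in\mathcal B(V)_x$. The elements $\beta$ span the fibre, so (2,5) follows.

**(2,6) Lemma.** *Let $H$ be a vector space of dimension $n$ and $\mathfrak b\subset\operatorname{End}H$ a non-zero Lie subalgebra. Put $P(\lambda)=\{v\mid v\otimes\lambda\in\mathfrak b\}$, and assume that the spaces $P(\lambda)\otimes\lambda$ with $\lambda$ general span $\mathfrak b$. Then one of the following holds.*

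*(i) For some subspace $F$, the algebra $\mathfrak b$ is $\operatorname{Hom}(H,F)$ or its traceless part.*

*(ii) $n\ge4$, $\dim P(\lambda)=1$ for general $\lambda$, and $\dim\mathfrak b\ge4n-6$.*

Proof. Let $\lambda,\lambda'$ be general, and let $v\in P(\lambda)$, $v'\in P(\lambda')$. Write $\beta=v\otimes\lambda$ and $\beta'=v'\otimes\lambda'$.

Suppose first that we can take $\lambda(v)=1$. Then $\beta$ is idempotent. The component of $\beta'$ on which $\operatorname{ad}\beta$ acts by $-1$ is
$$(1-\beta)\beta'\beta=\lambda'(v)\,(v'-\lambda(v')v)\otimes\lambda .$$
It lies in $\mathfrak b$, so $v'\in P(\lambda)$. Thus $P(\lambda)$ is a constant space $F$, and (i) holds.

From now on $\lambda$ vanishes on $P(\lambda)$. We use the formula
$$[\beta,\beta']=\lambda(v')\,v\otimes\lambda'-\lambda'(v)\,v'\otimes\lambda .$$

Let $\dim P(\lambda)\ge2$. The formula gives $v\otimes\lambda'\in\mathfrak b$ whenever $\lambda'(v)=0$. The pairs $(v,\lambda')$ with $0\neq v\in P(\lambda)$ and $\lambda'(v)=0$ form an irreducible variety dominating $H^*$, so the same holds for all these pairs. Hence every $v\in P(\lambda)$ is a common eigenvector of $\mathfrak b^\perp$, the orthogonal for the trace form. There are finitely many common eigenspaces, so one of them, $F$, contains all the general $P(\lambda)$. Then $P(\lambda)=F\cap\ker\lambda$, and (i) holds.

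Let $\dim P(\lambda)=1$. Scale so that $\lambda(v')=-\lambda'(v)=1$. The formula gives $(v+tv')\otimes(\lambda+t\lambda')\in\mathfrak b$ for all $t$. So the rational map $\lambda\mapsto P(\lambda)$ has degree one on a general line. It is therefore given by a linear map $H^*\to H$, which is skew. If this map has rank two, (i) holds with $F$ its image. If it has rank $r\ge4$, then
$$\dim\mathfrak b=\binom{n+1}2-\binom{n-r+1}2\ge4n-6 .\qquad∎$$

We can now prove (2,1). Apply (2,6) to a general fibre of $\mathcal B(V)$. As $\mathcal B(V)$ is orthogonal to $N_{i-1}(V)$, we have $P(\lambda)=P_i(V,x,\lambda)$.

**Case (ii).** Here $\rho=n-1$. So $q=n$, $c\le g$, $g\ge n-1$, and $\rho_l=n-1$ for $s\le l\le i+1$.

Let $\mathcal A\subset\operatorname{End}E$ be the orthogonal of $\mathcal B$. Along a general chain of transformations of $E$, put $N'_l=N_l\cap H^0(\mathcal A\otimes K)$. This space depends only on $E$ and the first $l$ transformations. For $l\le i$ it contains $N_i=N_i'$. Hence each transformation imposes at least $\rho_{i+1}=n-1$ conditions on it. Using (2,2),
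$$h^0(\mathcal A\otimes K)\ge(n-1)i+\dim N_i=(n-1)s+\dim N_s>(n-1)(s+g)\ge(n-1)^2(g-1).$$

On the other hand, $\operatorname{End}E$ is semistable, so the Harder–Narasimhan slopes of $\mathcal A\otimes K$ are at most $2g-2$. Clifford's theorem ([B-G-N], Theorem 2.1) says that $h^0\le\operatorname{rk}+\deg/2$ for a semistable bundle with slope in $[0,2g-2]$. It gives
$$h^0(\mathcal A\otimes K)\le g\operatorname{rk}\mathcal A\le(n^2-4n+6)g .$$
Together these bounds yield $(2n-5)g<(n-1)^2$. This is false for $n\ge4$ and $g\ge n-1$.

**Case (i).** The image of $\mathcal B$ is a subbundle $F\subset E$ of some rank $k\ge n-\rho$. So $Q=E/F$ has rank less than $q$.

A general $V\in Z_l$ with $l<i$ carries the corresponding subbundle $F(V)$. It depends only on $V$, because further general transformations recover it. The general forms $\lambda$ do not vanish on $F$, so $V/F(V)=Q$. We thus regard an open part of $Z_l$ as a substack of the stack of pairs $(V,F)$.

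Consider the smooth map $(V,F)\mapsto(V/F,\det V)$. Let $I_l$ be the closure of the image of $Z_l$. Let $e_l$ be the codimension of the general fibre of $Z_l\to I_l$ in the whole fibre of this map:
$$e_l=-\chi(\mathcal S(V,F))+\dim I_l-\dim Z_l .$$
From $l-1$ to $l$, the first term grows by $n-k$. The second does not decrease, since $(Q,\delta)\in I_{l-1}$ gives $(Q,\delta(-x))\in I_l$. Hence, for $s<l<i$,
$$e_{l-1}-e_l\le\rho_l-(n-k)\le k-1 .$$

The deformations used in (2,5) are tangent to $Z_{i-1}$ and keep $F$ constant away from $x$. As $\mathcal B\supset\mathcal S(V,F)$, their span contains the image of $H^1(\mathcal S(V,F))$. This image is the kernel of the differential of our map. So $e_{i-1}=0$ by generic smoothness, and
$$e_s\le(k-1)(i-1-s)\le(k-1)g.$$

Take $(Q,\delta)$ general in $I_s$ and $Q'\subset Q$ as in (2,3). Apply (1,1) to the closure in $\mathcal Y$ of a component of the fibre of $Z_s$. We find $Q'\oplus L_1\oplus\dots\oplus L_k\in Z_s$, which contradicts (2,2). This proves (2,1). ∎

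## 3 The result for large rank

**(3,1) Proposition.** *Assume $c\le g$, $(g,c)\ne(2,2)$ and $n\ge c+2$. If $\dim T>nb$, then $T$ meets $U_s$.*

Suppose that $T$ misses $U_s$. Cutting by hyperplanes, we may assume $\dim T=m=nb+1$. As $h<2g$, (0,4) shows that $T$ contains no decomposable bundle, so its points are stable. Replace $T$ by a smooth projective generically finite cover carrying a family $\mathcal E$ on $T\times C$ with $\det\mathcal E=\Lambda$. Write
$$ch(\mathcal E)\,e^{-s\omega/n}=n+\sum_{j\ge2}\frac{\alpha_j+\psi_j+f_j\omega}{(j-1)!},$$
with $\alpha_j\in H^{2j}(T)$, $\psi_j\in H^{2j-1}(T)\otimes H^1(C)$ and $f_j\in H^{2j-2}(T)$. The class $-f_2$ is a positive multiple of the pull-back of the ample generator of $\operatorname{Pic}M$ [D-N]. Hence $f_2^m\ne0$.

By an *odd vector* we mean an element of $H^1(C)$ with odd coefficients in some graded-commutative algebra. On odd vectors the pairing $\langle\psi,\psi'\rangle=\int_C\psi\psi'$ is symmetric. The first Chern class $\xi$ of the normalised Poincaré bundle $\mathcal L$ is an odd vector, and $\theta=-\frac12\langle\xi,\xi\rangle$ is the theta class. Integration over $J$ is invariant under translation of $\xi$ by an odd vector. Completing the square gives, for $D$ even and invertible,

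$$(3,2)\qquad\int_J\exp(-D\theta+\langle\xi,\psi\rangle)=(-D)^g\exp\left(-\frac{\langle\psi,\psi\rangle}{2D}\right).$$

With a variable $t$, put $\partial=t^2\,d/dt$ and
$$A=\sum\alpha_jt^j,\qquad\Psi=\sum\psi_jt^j,\qquad D=nt+\partial A,$$
$$\Sigma=\frac hnA-\sum_{j\ge1}\frac{f_{j+1}}jt^j,\qquad G=\Big(\frac D{nt}\Big)^g\exp\Big(-\Sigma-\frac{\langle\Psi,\Psi\rangle}{2D}\Big).$$

**(3,3) Lemma.** *Let $\zeta$ be an odd vector whose coefficients are new exterior variables, and write $A'=dA/dt$.*

*(i) The following polynomial in $t$ has degree at most $b$:*
$$G\exp\Big(\frac{nt}D\big(\langle\zeta,\Psi/t\rangle+\tfrac12\langle\zeta,\zeta\rangle A'\big)\Big).$$

*(ii) If $g\ge3$, the following one has degree at most $2b$:*
$$G^2\Big(\frac{\langle\zeta,\partial(\Psi/D)\rangle^2}{2D}-\frac{\langle\zeta,\zeta\rangle}{24}\,\partial^2\big(D^{-2}-(nt)^{-2}\big)\Big).$$

Proof. The members of $\mathcal E$ are $J$-free. So $W=R^1pr_*(\mathcal E\otimes\mathcal L)$ is a bundle of rank $h$ on $T\times J$. We have $c_{-t}=\exp(-\sum(j-1)!\,ch_jt^j)$, and Grothendieck–Riemann–Roch gives
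$$c_{-t}(W)=\exp(-\Sigma+\langle\xi,\Psi\rangle-D\theta).$$
This has degree at most $h=g+b$. Multiply it by $\exp(-n\langle\xi,\zeta\rangle)$ and integrate using (3,2). Then multiply by $(-nt)^{-g}\exp(n\langle\zeta,\zeta\rangle/2t)$. The result is the expression in (i), which proves (i).

For (ii), let $\mathcal V$ be the universal bundle on the stack of rank two bundles with trivialised determinant. Put $W'=-Rpr_*(\mathcal V\otimes\mathcal E\otimes\mathcal L)$. Consider the closed set of those $V$ with $H^0(V\otimes E\otimes L)\ne0$ for some $(E,L)\in T\times J$. It contains no sum of two line bundles of degree zero, so by (1,1) it has codimension greater than $g$. Removing it is therefore injective on cohomology of degree at most $2g$.

Over the complement, $W'$ is a bundle of rank $2h$. So for $j>2h$, the Künneth components of $c_j(W')$ of degree at most $2g$ on the stack vanish.

By [A-B], the Künneth components of $ch_2(\mathcal V)$ are free generators of the cohomology of the stack. Set the one of degree four equal to zero. We are left with
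$$ch(\mathcal V)=2+\zeta+\eta\omega+\zeta^2/12,$$
where $\eta$ has degree two and the coefficients of $\zeta$ have degree three. Grothendieck–Riemann–Roch now gives
$$c_{-t}(W')=c_{-t}(W)^2\exp\Big(\eta D+\langle\zeta,\partial\Psi\rangle+\langle\zeta,\xi\rangle\partial D+\tfrac1{12}\langle\zeta,\zeta\rangle\partial^2D\Big).$$
By (3,2), its integral over $J$ is a non-zero constant times
$$t^{2g}D^{-g}G^2\exp\Big(\eta D+D\langle\zeta,\partial(\Psi/D)\rangle-\tfrac1{24}\langle\zeta,\zeta\rangle D^3\partial^2(D^{-2})\Big).$$

Take the part containing $\eta^{g-3}$ and quadratic in $\zeta$. It has degree $2g$ on the stack, hence degree at most $2h=2g+2b$ in $t$. This is (ii) without the term $(nt)^{-2}$. That term contributes a constant multiple of $\langle\zeta,\zeta\rangle G^2$, which has degree at most $2b$ by (i). ∎

To exploit these relations we need a lemma on polynomials. Let $p(x)$ and $a(x)$ be polynomials modulo $x^{n-1}$, and let $\Gamma(x,y)$ be a symmetric polynomial modulo $(x^{n-1},y^{n-1})$. Their coefficients $p_i,a_i,\Gamma_{ij}$ are coordinates on an affine space. Give them *weights* $i+1$, $i+2$ and $i+j+3$. Define
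$$X=\exp\Big(-\int_0^xp\Big),\qquad R=Xa,\qquad S=X\,(\Gamma(x,x)-ap),\qquad B=X(x)X(y)\Gamma .$$
Here $X$ is taken modulo $x^n$, and the others are truncated like $a$ and $\Gamma$. Since $B(x,x)=XS-X'R$ modulo $x^{n-1}$, the coefficients
$$X_k\ (1\le k\le n-1),\qquad R_k,\ S_k\ (0\le k\le n-2),\qquad B_{kl}\ (1\le k\le l\le n-2)$$
form a second system of coordinates. Their weights are $k$, $k+2$, $k+3$ and $k+l+3$. Give each $B_{kl}$ *level* two and the others level one. The level of a monomial is the sum of the levels of its factors. Finally put $u(x)=t/(1-tx)$.

**(3,4) Lemma.** *Let $\Phi(p,a,\Gamma)$ be a polynomial. Assume that for all $p,a,\Gamma$, all scalars $\nu$ and all polynomials $z(x)$,*
$$\Phi\big(p+u,\ a+\nu u,\ \Gamma+\nu u(x)u(y)+u(x)z(y)+z(x)u(y)\big)$$
*has degree at most $b$ in $t$. Then every monomial of $\Phi$ in the second coordinates has level at most $b$.*

Proof. Put $Z=Xz$. Along the given curve, $X,R,S$ have degree at most one in $t$, and $B$ has degree at most two. The coefficients of $t$, and of $t^2$ for $B$, are
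$$X^*=-xX,\qquad R^*=-xR+\nu X,\qquad S^*=-xS+2Z-R-\nu Xp,$$
$$B^*=xyB+\nu X(x)X(y)-yX(x)Z(y)-xZ(x)X(y).$$

Apart from $X_1^*=-1$, the starred coordinates can be given arbitrary values. First choose $X$, $\nu$ and $R$ to obtain $X^*$ and $R^*$. Then, for $j=0,1,\dots$ in turn, choose $Z_j$ to obtain $S_j^*$, and choose the $B_{kl}$ with $k+l=j$ to obtain $B^*_{k+1,l+1}$. This is consistent because $S_{j-1}$ involves only the $B_{kl}$ with $k+l<j$.

If the part of $\Phi$ of highest level had level greater than $b$, it would vanish at all these values. By homogeneity it would be zero. ∎

**(3,5) Claim.** *There is a non-zero $\Phi$, homogeneous of weight $m$, which satisfies the hypothesis of (3,4). If $g\ge3$, then in addition the derivative of $\Phi$ at $(p+2u,a,\Gamma)$ in the direction*
$$w=\big(0,\ \tfrac13xu^3,\ u(x)^2u(y)^2/t\big)$$
*has degree at most $2b$ in $t$.*

Proof of the claim. Let $\mathcal R$ be the free graded-commutative algebra on the $f_j$, the coefficients of the $\psi_j$, and the $\alpha_j$, for $2\le j\le n$. Give these generators *orders* $0$, $1$ and $2$ respectively. As $\mathcal E$ has rank $n$, Newton's identities express $f_j,\psi_j,\alpha_j$ for $j>n$ by elements of $\mathcal R$ of orders at least $2,3,4$.

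The expressions in (3,3) therefore lift to universal expressions over $\mathcal R$, equivariant for $Sp=Sp(H^1(C))$. In them, the coefficient of a monomial of degree $r$ in $\zeta$ has order at least $r$. The terms of order exactly $r$ are, up to a constant factor,

$$(3,6)\qquad G_0\exp\big(\langle\zeta,\Psi_0/t\rangle+\tfrac12\langle\zeta,\zeta\rangle A_0'\big),$$

$$(3,7)\qquad G_0^2\Big(\frac1{2t}\langle\zeta,\partial(\Psi_0/t)\rangle^2+\frac1{12}\langle\zeta,\zeta\rangle\,\partial^2(A_0'/t)\Big).$$

Here $A_0$ and $\Psi_0$ are the sums over $j\le n$, and $G_0=\exp\sum_{j=1}^{n-1}f_{j+1}t^j/j$.

Integration over $T$ is a linear form on the part of $\mathcal R$ of cohomological degree $2m$. It kills the ideal generated by the relations of (3,3) and is non-zero on $f_2^m$. The same is true of its $Sp$-invariant part. Let $\mu$ be the non-zero component of highest order of this invariant form. Its order is even, say $2\ell$. Then $\mu$ kills all multiples of the coefficients of $t^j$ in (3,6) for $j>b$. If $g\geq 3$, it does the same for (3,7) and $j>2b$.

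We use the two fundamental theorems for the symplectic group [W]. The invariants of an exterior algebra on the coefficients of several odd vectors are generated by their pairings, and the pairings satisfy no relation of degree at most $g$. So, for new odd vectors $\zeta_i$,
$$\mu\Big(\exp\sum_{i=0}^{n-2}\Big(p_i\frac{f_{i+2}}{i+1}+a_i\frac{i+2}2\alpha_{i+2}+\langle\zeta_i,\psi_{i+2}\rangle\Big)\Big)$$
is a non-zero polynomial $\Phi$ in $p$, $a$ and $\Gamma_{ij}=\langle\zeta_i,\zeta_j\rangle$. It is homogeneous of weight $m$, and of degree $\ell$ in $(a,\Gamma)$.

Multiplying the exponential by (3,6) moves $(p,a,\Gamma)$ along the curve of (3,4), with $\nu=\langle\zeta,\zeta\rangle$ and $z_i=\langle\zeta,\zeta_i\rangle$. If $\ell\le g$, all the pairings may be treated as independent variables. In that case $\Phi$ satisfies the hypothesis of (3,4). Each of the second coordinates has degree at most one in $(a,\Gamma)$, so (3,4) then gives $\ell\le b$.

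The case $\ell>g$ cannot occur. Composing $\mu$ with multiplication by a suitable product of $\ell-g$ invariant generators of order two would give a non-zero form of order $2g$ killing the same relations. The previous paragraph would then give $g\le b$, which is false.

Finally multiply the exponential by (3,7) and take the coefficient of $\nu$. Since $\partial u=u^2$ and $\partial^2(u/t)=2xu^3$, the result is the stated derivative. This proves (3,5). ∎

We can now prove (3,1). By (3,4), the monomials of $\Phi$ have level at most $b$ and weight $nb+1$. The only coordinate whose weight exceeds $n$ times its level is $S_{n-2}$, of weight $n+1$. So $\Phi$ involves $S_{n-2}$. In particular $b\ge1$, and therefore $g\ge3$.

Recall that $n\ge b+3$. Since $(n+1)(b-1)<nb+1$, every monomial has level exactly $b$. A factor of level $j$ has weight at least $(n+1)j-(b-1)$. So $\Phi$ involves only
$$X_k\ (k\ge5),\qquad R_k\ (k\ge3),\qquad S_k\ (k\ge2),\qquad B_{kl}\ (k,l\ge5).$$
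At the point $(p+2u,a,\Gamma)$, each of these has degree in $t$ equal to twice its level. The leading coefficients are
$$X_{k-2},\qquad R_{k-2},\qquad S_{k-2}+2R_{k-1},\qquad B_{k-2,l-2},$$
and they are algebraically independent. So at this point all first partial derivatives of $\Phi$ in the second coordinates have degree at most $2(b-1)$. For general $(p,a,\Gamma)$, the partial derivative with respect to $S_{n-2}$ has exactly this degree.

At the same point, the derivatives of $X,R,S,B$ in the direction $w$ are
$$0,\qquad\frac{t^3xX}{3(1-tx)},\qquad t^3X\Big(\frac{1-\frac23tx}{(1-tx)^2}-\frac{xp}{3(1-tx)}\Big),\qquad t^3X(x)X(y).$$
The derivative of $S_{n-2}$ has leading term $\frac{n+1}3t^{n+1}$. Those of all the other coordinates have degree at most $n$. By the chain rule, the derivative of $\Phi$ has degree $2(b-1)+n+1>2b$. This contradicts (3,5) and proves (3,1). ∎

## 4 The examples

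We use the fact that a general bundle of rank $r$ satisfies $s_k\ge k(r-k)(g-1)$ for all $k$ ([L], Satz 2.2). In particular a general bundle $V$ with $h(V)=g$ is $J$-free.

**(4,1) Proposition.** *If $c<g$, there is a closed subvariety of $M$ of dimension $nb$ which misses $U_s$.*

Proof. Let $E^+$ be general of rank $n$ and degree $s+b$, so that $h(E^+)=g$. Its subsheaves $E$ of colength $b$ form an irreducible projective Quot scheme of dimension $nb$. They are $J$-free. They are stable, because
$$s_k(E)\ge k\big((n-k)(g-1)-b\big)>0 .$$
Their twists with determinant $\Lambda$ form a closed subset of $M$ missing $U_s$. It remains to show that this subset has dimension $nb$.

Let $\operatorname{ad}E=\operatorname{End}E/\mathcal O$, and suppose that $E^+/E$ is the structure sheaf of a reduced divisor $\Delta$. The tangent space to the Quot scheme consists of principal parts along $\Delta$ of rank at most one, so it injects into $\operatorname{ad}E(\Delta)|_\Delta$. It therefore injects into $H^1(\operatorname{ad}E)$ if $H^0(\operatorname{ad}E(\Delta))=0$. The pairs $E\subset E^+$ form an irreducible family, so it is enough to find one $(E,\Delta)$ with this vanishing.

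Let $\sigma$ be the diagonal matrix of the successive powers of $e^{2\pi i/n}$, and let $\tau$ be the cyclic permutation matrix. Send the standard generators $a_1,b_1,a_2$ of $\pi_1(C)$ to $\sigma,\tau^j,\tau$, and the other generators to $1$. This is an irreducible projective unitary representation. For a suitable $j$ it gives a stable bundle $E$ of degree $s$ [N-S].

The adjoint representation is a sum of non-trivial characters. So $\operatorname{ad}E$ is a sum of non-trivial line bundles $L$ of degree zero. Each has $h^1(L)=g-1$, and hence $H^0(L(\Delta))=0$ for general $\Delta$ of degree $b\le g-1$. ∎

**(4,2) Proposition.** *Let $n=2r+1$ with $r\ge2g$, and let $c=g+1$. Then a closed subvariety of dimension $(r^2+r+1)(g-1)>n(c-1)$ misses $U_s$.*

Proof. Take general bundles $E_1,E_2$ of ranks $r,r+1$ with $h(E_j)=g$. Every extension $E$ of $E_2$ by $E_1$ is $J$-free and has $h(E)=2g=h$. After twisting we may assume $\det E=\Lambda$. The slopes satisfy $\mu_1<\mu(E)<\mu_2$, and
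$$(r+1)(\mu_2-\mu(E))=\frac gn<\frac12,\qquad r(\mu_2-\mu_1)=\frac g{r+1}<\frac12 .$$
Every non-zero proper subsheaf $F\subset E_j$ has $\deg F\le\mu_j\operatorname{rk}F-\frac12$.

By the first inequality, a destabilising subsheaf of $E$ meets $E_1$ in $0$ or $E_1$, and has image $0$ or $E_2$. It therefore splits the extension. So all non-split extensions are stable. By the second inequality, $\operatorname{Hom}(E_1,E_2)=0$. Hence the projective space of $\operatorname{Ext}^1(E_2,E_1)$ maps injectively to $M$. Its dimension is $r(r+1)(g-1)+g-1$. ∎

Proof of (0,3). We have $\dim M-nb-1=(n-1)g+ns$. So (a) is (2,1) with $q=n$ when $n\le g+1$, and it is (3,1) when $n\ge g+2$. Part (b) is (4,1). Part (c) is (2,1), since $g\le h<ng$ gives $2\le q\le n$. ∎
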